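\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\begin{center}
  {\large\bfseries Vector space partitions with a long tail and additive one-weight codes\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{center}
\begin{minipage}{0.88\textwidth}
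\small\noindent
{\scshape Abstract.} A vector space partition of $\F_q^v$ with $m_d$ members of dimension $d$ satisfies the packing condition $\sum_d m_d(q^d-1)=q^v-1$. We prove that this condition is also sufficient if all dimensions are at most $k$, $v\ge 24k$, and the smallest dimension occurs at least $kq^{2k}$ times. The other multiplicities are arbitrary, and the bound $kq^{2k}$ is optimal up to a factor $3kq^2$. With the same construction we determine the parameters of all additive one-weight codes of dimension at least $4$ over every finite field. This solves the existence problem for multispreads, posed by Krotov and Mogilnykh, in these dimensions.

\smallskip\noindent
\textbf{MSC classification (2020):} Primary 51E23, secondary 94B05, 05B25, 05B40.
\end{minipage}
\end{center}
\bigskip

\section{Introduction}
A \emph{vector space partition} of $\F_q^v$ is a set of non-zero subspaces that covers every non-zero vector exactly once. It has \emph{type} $k^{m_k}\cdots 2^{m_2}1^{m_1}$ if $m_d$ of its members have dimension $d$. With $[i]:=(q^i-1)/(q-1)$, counting points gives the \emph{packing condition}
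\begin{equation}\label{eq_packing}
  \sum_{d=1}^k m_d[d]=[v].
\end{equation}
The basic existence problem asks which solutions of (\ref{eq_packing}) are types of vector space partitions, see \cite{heden_survey} for a survey. It is equivalent to the existence problem for linear perfect single-error-correcting codes over mixed alphabets \cite{herzog}.

Answers are known for special dimensions. If a single dimension occurs, then the partition is a spread and (\ref{eq_packing}) suffices. For $q=2$ and members of dimensions $2$ and $3$ the only further condition is $m_2\neq 1$ \cite{elzanati08}, and partitions into subspaces of dimensions $2$ and $s$ are studied in \cite{seelinger}. For $q=2$ and $v\le 8$ the types are classified \cite{elzanati09,kurz_gf28}. In large ambient spaces one can prescribe the set of occurring dimensions \cite{beutelspacher78}, but this gives no control of the multiplicities. In the other direction, the members of the smallest dimension, called the \emph{tail}, form a divisible set of points, which excludes many types with a short tail \cite{heden_tail,honold}. We know of no earlier sufficient condition that allows both the dimensions and the multiplicities to be prescribed.

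A weighted version of the problem comes from coding theory. Linear codes with a single non-zero weight are repeated simplex codes \cite{bonisoli}. For \emph{additive} codes, i.e., $\F_q$-linear codes over $\F_{q^h}$, Krotov and Mogilnykh \cite{krotov_mogilnykh} showed that one-weight codes of cardinality $q^v$ correspond to certain multiple covers of $\F_q^v$ by subspaces, called multispreads. They asked for the possible weights and for the minimum length \cite[Problems 1 and 2]{krotov_mogilnykh}. Besides the cases $v<h$ and $h\mid v$, they settled $h=2$, the pairs $(q,h)\in\{(2,3),(3,3),(2,4)\}$, and one residue class of $v$ for each of $h=3$ and $h=4$. The pair $(q,h)=(4,3)$ was completed in \cite{krotov_kurz}.

\subsection*{Main results}
We treat both problems for all prime powers $q$.
\begin{enumerate}
  \item[(1)] \emph{Partitions with a long tail} (Theorem~\ref{thm_tail}). If all dimensions are at most $k$, $v\ge 24k$, and the tail has at least $kq^{2k}$ members, then the packing condition is sufficient. The bound on the tail cannot be lowered to $q^{2k-2}/3$ (Proposition~\ref{prop_sharp}).
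  \item[(2)] \emph{Perfect mixed codes} (Corollary~\ref{cor_perfect}). Under the corresponding hypotheses, a perfect single-error-correcting code over alphabets of $p$-power orders exists if and only if the size of a Hamming ball of radius $1$ is a power of $p$.
  \item[(3)] \emph{One-weight codes} (Theorem~\ref{thm_one_weight}). For $v\ge 4h$, an $\F_q$-linear one-weight code over $\F_{q^h}$ with length $n$, cardinality $q^v$, and weight $w$ exists if and only if $w=\mu q^{v-h}$ and $n\ge\mu[v]/[h]$ for a positive integer $\mu$, where $\mu\ge q$ unless $h$ divides $v$.
\end{enumerate}
The method is taken from Kurz's work on divisible additive codes \cite{kurz_divisible_additive}. There a system of subspaces is replaced by its weighted multiset of points, and codes are constructed by writing a prescribed multiset as a sum of standard pieces, mainly lifted MRD codes and pencils. Those pieces are mostly attached to one flag of subspaces, so that the multiplicities accumulate along the flag. In our problems all points must have the same multiplicity. The new step is Lemma~\ref{lemma_transfer}, which applies such pieces to many flags simultaneously and turns subspaces through a common subspace into pairwise disjoint ones.

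\subsection*{Open problems}
Our theorems do not decide the following cases.
\begin{itemize}
  \item Types whose tail has fewer than $kq^{2k}$ members. Here the packing condition is not sufficient in general.
  \item Types with $v<24k$. We have not optimized the constant $24$.
  \item One-weight codes with $h<v<4h$. For each alphabet only finitely many pairs $(v,\mu)$ remain, and the constant $4$ cannot be replaced by a number smaller than $2$, see Remark~\ref{rem_small}.
\end{itemize}

Section~\ref{sec_prelim} collects the standard constructions, and Section~\ref{sec_transfer} contains the transfer lemma. Results (1) and (2) are proved in Section~\ref{sec_tail} and result (3) in Section~\ref{sec_codes}. These two sections are independent of each other.

\section{Preliminaries}\label{sec_prelim}
We first fix the terminology, then recall two classical ways of partitioning sets of points into subspaces, and finally describe one-weight codes geometrically.

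A \emph{$d$-subspace} is an $\F_q$-subspace of dimension $d$, and \emph{points} are $1$-subspaces. We identify a subspace $U$ with its set of points and write $\chi_U$ for its characteristic function. So two subspaces are \emph{disjoint} if they intersect in $\{0\}$. As in \cite{kurz_divisible_additive}, a multiset of points is \emph{$h$-partitionable} if it is a sum of characteristic functions of $h$-subspaces, and these subspaces form an \emph{$h$-partition}. An $h$-partition of a subspace $U$ is an \emph{$h$-spread}. It exists if and only if $h$ divides $\dim U$, and then every given $h$-subspace of $U$ belongs to some $h$-spread of $U$. We often use $[a+b]=[a]+q^a[b]$, which shows that the residue of $[a]$ modulo $[h]$ depends only on the residue of $a$ modulo $h$.

For disjoint subspaces $A$ and $K$ let $A*K:=(A+K)\setminus(A\cup K)$. If $\{A_i\}$ is a vector space partition of $A$, then projecting along $K$ gives the disjoint unions
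\begin{equation}\label{eq_split}
  (A+K)\setminus K=\bigsqcup_i\big((A_i+K)\setminus K\big)\qquad\text{and}\qquad A*K=\bigsqcup_i A_i*K.
\end{equation}

\begin{Lemma}[E.g.~\cite{bu}, {\cite[Lemma 5.5(a)]{kurz_divisible_additive}}]\label{lemma_mrd}
  Let $A$ and $K$ be disjoint subspaces of $V$ and $d:=\dim A\ge 1$.
  \begin{enumerate}
    \item[(a)] If $\dim K\ge d$, then $(A+K)\setminus K$ has a $d$-partition with $q^{\dim K}$ members, one of which is $A$. So $A*K$ has a $d$-partition with $q^{\dim K}-1$ members.
    \item[(b)] If $\dim K\ge h$ and $h$ divides $d$, then $A*K$ and $(A+K)\setminus K$ are $h$-partitionable.
    \item[(c)] If $\dim K\ge h$ and $h$ divides $\dim V-\dim K$, then $V\setminus K$ is $h$-partitionable. Any given $h$-subspace disjoint from $K$ can be chosen as a member.
  \end{enumerate}
\end{Lemma}
\begin{proof}
  (a) Identify $K$ with a field and choose an injective linear map $\iota\colon A\to K$. The subspaces $\{a+c\,\iota(a):a\in A\}$ with $c\in K$ form the partition.
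  (b) Apply (a) to the members of an $h$-spread of $A$ and use (\ref{eq_split}).
  (c) Apply (b) to a complement of $K$ containing the given subspace, using a spread that contains it.
\end{proof}

Let $L$ be a finite extension field of $\F_q$ and $E$ an $L$-vector space. The one-dimensional $L$-subspaces of $E$ form the \emph{Desarguesian spread} of $E$. An $\F_q$-subspace $B$ of $E$ is \emph{scattered} if it meets each of them in at most one point \cite{blokhuis_lavrauw}. For example,
\begin{equation}\label{eq_scattered}
  \{(y,y^q):y\in L\}\le L^2
\end{equation}
and all its subspaces are scattered, since $(cy)^q=cy^q$ with $y\neq 0$ implies $c\in\F_q$. The next lemma is the switching behind the net replacement of Andr\'e \cite{andre}.

\begin{Lemma}\label{lemma_grid}
  Let $B\le E$ be scattered and let $X$ be an $\F_q$-subspace of $L$. The subspaces $Xy$, where $\langle y\rangle$ runs over the points of $B$, are pairwise disjoint. So are the subspaces $cB$, where $\langle c\rangle$ runs over the points of $X$. Both families cover the same points.
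\end{Lemma}
\begin{proof}
  Both families cover the points $\langle cy\rangle$ with $0\neq c\in X$ and $0\neq y\in B$. If $cy=c'y'$, then $y'\in Ly\cap B$. Hence $\langle y\rangle=\langle y'\rangle$ and $\langle c\rangle=\langle c'\rangle$.
\end{proof}

An $\F_q$-linear code over $\F_{q^h}$ of length $n$ and cardinality $q^v$ has \emph{dimension} $v/h$. It is described by a spanning multiset $\{U_1,\dots,U_n\}$ of subspaces of $V=\F_q^v$ of dimension at most $h$. As in \cite{krotov_mogilnykh}, zero coordinates, i.e., $U_i=\{0\}$, are allowed. The weight of the codewords belonging to a hyperplane $H$ is the number of $i$ with $U_i\not\le H$. Following \cite[Subsection 4.3]{kurz_divisible_additive} we consider the \emph{weighted point multiset}
$$
  \cM:=\sum_{i=1}^n q^{h-\dim U_i}\chi_{U_i}.
$$
Each $U_i\not\le H$ contributes $q^{h-1}$ to the total multiplicity outside $H$. This reduces the one-weight property to the linear case.

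\begin{Lemma}[{\cite[Theorem 1]{krotov_mogilnykh}}]\label{lemma_multispread}
  All non-zero codewords have weight $w$ if and only if $\cM=\mu\chi_V$ for a positive integer $\mu$ with $w=\mu q^{v-h}$.
\end{Lemma}
In this case $\{U_1,\dots,U_n\}$ is a \emph{multispread}. Since $q^{h-d}[d]=[h]-[h-d]$, counting points gives
\begin{equation}\label{eq_length}
  n[h]=\mu[v]+\sum_{i=1}^n[h-\dim U_i].
\end{equation}

\section{The transfer lemma}\label{sec_transfer}
Let $U$ be an $h$-subspace disjoint from a subspace $R$. A vector space partition $\cR$ of $R$ gives the subspaces $P+U$ with $P\in\cR$, which cover $R+U$ but all contain $U$. The following lemma replaces them by pairwise disjoint subspaces of the same dimensions, and it leaves much freedom in their positions.

\begin{Lemma}\label{lemma_transfer}
  Let $V=R\oplus U\oplus U'\oplus E$, where $\dim U=h$ and $\dim U'$ is a positive multiple of $h$. Let $\cR$ be a vector space partition of $R$, let $\cE$ be a vector space partition of $E$ whose members have dimensions divisible by $h$, and let $P\mapsto E_P$ be an injective map from $\cR$ to $\cE$. For each $P\in\cR$ let $D_P$ be a subspace of $P+E_P$ of dimension $h+\dim P$.

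  Then the subspaces $D_P$ and the members of $\cE$ not of the form $E_P$ are pairwise disjoint, and the complement of their union in $V$ is $h$-partitionable.
\end{Lemma}
\begin{proof}
  Put $K:=R+U+U'$, $Y_P:=P+U$, and $Z_P:=Y_P+E_P$. By (\ref{eq_split}), $V$ is the disjoint union of $K$ and the sets $(E'+K)\setminus K$ with $E'\in\cE$. We treat these sets in turn.
  \begin{enumerate}
    \item[(1)] Let $E'\in\cE$ not be of the form $E_P$. Then $(E'+K)\setminus K$ consists of $E'$ and of $E'*K$, which is $h$-partitionable by Lemma~\ref{lemma_mrd}(b).
    \item[(2)] Let $P\in\cR$ and let $A$ run over an $h$-spread of $E_P$. Since $\dim(K/Y_P)\ge\dim U'\ge h$, Lemma~\ref{lemma_mrd}(a) applies to $(A+Y_P)/Y_P$ and $K/Y_P$ in the quotient $V/Y_P$. Taking preimages writes $(A+K)\setminus K$ as a disjoint union of sets $A'\setminus Y_P$ with $Y_P\le A'$ and $\dim(A'/Y_P)=h$, one of which is $(A+Y_P)\setminus Y_P$. Each of these sets is $h$-partitionable by Lemma~\ref{lemma_mrd}(c), since $\dim Y_P\ge h$. By (\ref{eq_split}) the sets $(A+Y_P)\setminus Y_P$ partition $Z_P\setminus Y_P$. So $(E_P+K)\setminus K$ consists of $Z_P\setminus Y_P$ and an $h$-partitionable set.
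    \item[(3)] The set $K\setminus(R+U)$ is $h$-partitionable by Lemma~\ref{lemma_mrd}(c). By (\ref{eq_split}), $R+U$ is the disjoint union of the $h$-subspace $U$ and the sets $Y_P\setminus U$.
  \end{enumerate}
  What is left are the pairwise disjoint sets $(Z_P\setminus Y_P)\cup(Y_P\setminus U)=Z_P\setminus U$. The subspace $D_P$ is disjoint from $U$, has dimension at least $h$, and has codimension $\dim E_P$ in $Z_P$. By Lemma~\ref{lemma_mrd}(c) the set $Z_P\setminus D_P$ has an $h$-partition containing $U$. Removing $U$ gives a partition of $Z_P\setminus U$ into $D_P$ and $h$-subspaces.
\end{proof}

\section{Vector space partitions with a long tail}\label{sec_tail}
The aim of this section is the following existence theorem.

\begin{Theorem}\label{thm_tail}
  Let $v\ge 24k$, let $m_1,\dots,m_k$ be non-negative integers satisfying the packing condition (\ref{eq_packing}), and let $t$ be the smallest index with $m_t>0$. If $m_t\ge kq^{2k}$, then $\F_q^v$ has a vector space partition of type $k^{m_k}\cdots 1^{m_1}$.
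\end{Theorem}

In Subsection~\ref{sub_few} almost all members have the smallest dimension, and in Subsection~\ref{sub_dominant} these members cover a fixed proportion of the points. Subsection~\ref{sub_proof} reduces the theorem to the latter case. The reduction creates members of dimension up to $2k$, so these are allowed in the first two steps.

\subsection{Few large members}\label{sub_few}

\begin{Proposition}\label{prop_few}
  Let $1\le h\le k$ and $v\ge 18k$. Let $d_1,\dots,d_s$ be integers with $h<d_i\le 2k$, $s\le q^{4k}$, and $\sum_i[d_i]\equiv[v]\pmod{[h]}$. Then $\F_q^v$ has a vector space partition consisting of subspaces of dimensions $d_1,\dots,d_s$ and of $h$-subspaces.
\end{Proposition}
\begin{proof}
  Choose $\rho\equiv v\pmod h$ with $6k-h\le\rho<6k$, and let $\eta$ be the smallest multiple of $2h$ with $\eta\ge\rho+3h$. Then $v-\rho-h-\eta$ is divisible by $h$ and larger than $v-2\rho-6h\ge 0$. So we can write $\F_q^v=R\oplus U\oplus U'\oplus E$ as in Lemma~\ref{lemma_transfer}, with $\dim R=\rho$ and $\dim E=\eta$.

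  \emph{The partition of $R$.} Since $\rho\ge(2k-h)+4k$, Lemma~\ref{lemma_mrd}(a) gives $q^{4k}$ pairwise disjoint $(2k-h)$-subspaces of $R$. Hence there are pairwise disjoint subspaces $P_1,\dots,P_s$ of $R$ with $\dim P_i=d_i-h$. Let $\cR$ consist of the $P_i$ and of the remaining points of $R$. The number of these remaining points is
  $$
    u:=[\rho]-\sum_i[d_i-h]\equiv[v]-\sum_i[d_i]\equiv 0\pmod{[h]}.
  $$

  \emph{The partition of $E$.} Let $L:=\F_{q^{2h}}$ and identify $E$ with $L^N$, where $N=\eta/(2h)\ge 2$. Let $\cE$ be the Desarguesian spread, so that $\#\cE\ge q^{\eta-2h}\ge q^{\rho+h}$. By (\ref{eq_scattered}) there is a scattered $h$-subspace $B$ of $E$, and it meets exactly $[h]$ members of $\cE$. The group $\GL(N,L)$ is transitive on $\cE$. So if $\cD\subseteq\cE$ has at most $[\rho]$ elements, then the average over $g\in\GL(N,L)$ of the number of members of $\cD$ met by $gB$ is at most $[h][\rho]/q^{\rho+h}<1$. Hence some $gB$ meets no member of $\cD$. Since $u\le[\rho]$, we can successively choose scattered $h$-subspaces $B_1,\dots,B_{u/[h]}$ such that no member of $\cE$ meets two of them. Together they meet exactly $u$ members of $\cE$.

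  \emph{The transfer.} Map the $u$ remaining points of $R$ bijectively to these $u$ members, and map $P_1,\dots,P_s$ injectively to other members of $\cE$. This is possible since $u+s\le[\rho]<\#\cE$. Let $D_{P_i}$ be the sum of $P_i$ and an $h$-subspace of $E_{P_i}$, so that $\dim D_{P_i}=d_i$. Fix an $(h+1)$-subspace $X$ of $L$. For a remaining point $P$ we have $E_P=Ly$ for a unique point $\langle y\rangle$ of one of the $B_j$, and we put $D_P:=Xy$.

  By Lemma~\ref{lemma_transfer} we obtain a vector space partition consisting of the $D_{P_i}$, the subspaces $Xy$, the unused members of $\cE$, and $h$-subspaces. The unused members of $\cE$ have $h$-spreads. For each $j$, Lemma~\ref{lemma_grid} replaces the subspaces $Xy$ with $y\in B_j$ by the $h$-subspaces $cB_j$ with $c\in X$.
\end{proof}

\subsection{A dominant smallest dimension}\label{sub_dominant}
Larger numbers of members are produced by sets $A*K$ that can be partitioned in two ways.

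\begin{Proposition}\label{prop_dominant}
  Let $1\le h\le k$ and $v\ge 24k$. Let $m_h,\dots,m_{2k}$ be non-negative integers with $\sum_d m_d[d]=[v]$ and $m_h[h]\ge[v]/(2k)$. Then $\F_q^v$ has a vector space partition of type $(2k)^{m_{2k}}\cdots h^{m_h}$.
\end{Proposition}
\begin{proof}
  Let $g$ be the multiple of $h$ with $2k\le g<2k+h$ and put $Q:=q^g$. Write $\F_q^v=W\oplus W'$ with $\dim W'=2g$, so that $v':=\dim W\ge 18k$. Let $K_0,\dots,K_Q$ be a $g$-spread of $W'$. By (\ref{eq_split}), the complement of $W$ is the disjoint union of the sets $K_j$ and $W*K_j$. All of them are $h$-partitionable, since $h$ divides $g$.

  Let $h<d\le 2k$. By Lemma~\ref{lemma_mrd}(c), $W$ has a vector space partition consisting of one subspace of dimension at least $d$ and less than $2d$ and of $a_d$ further $d$-subspaces, where $a_d[d]\ge[v']-[4k]$. By (\ref{eq_split}), $W*K_j$ is the disjoint union of the sets $A*K_j$, where $A$ runs over this partition. Each $A*K_j$ is $h$-partitionable by Lemma~\ref{lemma_mrd}(b), applied with the roles of the two subspaces exchanged. If $\dim A=d$, then it also has a $d$-partition with $Q-1$ members by Lemma~\ref{lemma_mrd}(a). So for every $0\le i\le a_d$ the set $W*K_j$ can be partitioned into $i(Q-1)$ subspaces of dimension $d$ and $h$-subspaces.

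  Write $m_d=u_d(Q-1)+r_d$ with $0\le r_d<Q-1$ and put $\Gamma:=(Q-1)([v']-[4k])$. To obtain $u_d(Q-1)$ subspaces of dimension $d$ we need $\lceil u_d/a_d\rceil\le\lceil m_d[d]/\Gamma\rceil$ of the indices $j$. We check that there are enough indices for all $d$ together. Using $[v]=[2g]+Q^2[v']$, $2g+4k\le v'$, and $Q\ge 4$ we get
  $$
    [v]-(Q+1)\Gamma=[v']+[2g]+(Q^2-1)[4k]\le[v']+[2g+4k]\le 2[v']\le\Gamma.
  $$
  So $[v]\le(Q+2)\Gamma$. Since $Q\ge 4^k\ge 4k^2$, this gives
  $$
    \sum_{d=h+1}^{2k}\left\lceil\frac{m_d[d]}{\Gamma}\right\rceil\le\left(1-\frac{1}{2k}\right)(Q+2)+2k-1\le Q+1.
  $$
  Hence the complement of $W$ has a partition into $h$-subspaces and exactly $m_d-r_d$ subspaces of dimension $d$ for each $d>h$.

  Counting its points and using the packing condition gives $[v']\equiv\sum_{d>h}r_d[d]\pmod{[h]}$. Moreover $\sum_{d>h}r_d\le 2kq^{3k}\le q^{4k}$. By Proposition~\ref{prop_few}, $W$ has a partition into $h$-subspaces and exactly $r_d$ subspaces of dimension $d$ for each $d>h$. The total number of $h$-subspaces is $m_h$ by the packing condition.
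\end{proof}

\subsection{Proof of the theorem and consequences}\label{sub_proof}
It remains to group the small members into larger subspaces. The last step of the grouping uses the Frobenius number of two coprime integers, an idea that appears for partitions in \cite{beutelspacher78}.

\begin{proof}[Proof of Theorem~\ref{thm_tail}]
  Choose $e$ with $m_e[e]\ge[v]/k$. If $e=t$, then Proposition~\ref{prop_dominant} applies directly. So let $t<e\le k$. By a \emph{box} we mean a vector space of dimension between $e$ and $2k$ together with a vector space partition. We use three kinds of boxes.
  \begin{enumerate}
    \item[(i)] For $t\le d<e$ let $d'$ be the smallest multiple of $d$ with $d'\ge e$. A $d$-spread of $\F_q^{d'}$ has $\alpha_d:=1+q^d+\dots+q^{d'-d}$ members. Since $d'-d<e$, we have $\alpha_d<q^e$.
    \item[(ii)] For $t<d<e$ let $d''$ be the smallest integer with $d''\ge e$ and $d''\equiv d\pmod t$. By Lemma~\ref{lemma_mrd}(c), $\F_q^{d''}$ has a partition into one $d$-subspace and $q^d+q^{d+t}+\dots+q^{d''-t}<q^e$ subspaces of dimension $t$.
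    \item[(iii)] By Lemma~\ref{lemma_mrd}(a), $\F_q^{e+t}$ has a partition into one $e$-subspace and $q^e$ subspaces of dimension $t$.
  \end{enumerate}
  For each $t<d<e$, take $\lfloor m_d/\alpha_d\rfloor$ boxes of kind (i) and put each of the fewer than $q^e$ other required $d$-subspaces into a box of kind (ii). Altogether these boxes contain at most $(k-2)q^{2k}$ subspaces of dimension $t$. So the number $y$ of $t$-subspaces still required satisfies $y\ge 2q^{2k}>\alpha_tq^e$. Since $\alpha_t$ is coprime to $q$, we can write $y=a\alpha_t+bq^e$ with integers $a\ge 0$ and $0\le b<\alpha_t$. Take $a$ boxes of kind (i) with $d=t$ and $b$ boxes of kind (iii).

  Consider the type formed by the dimensions of all boxes, by $m_e-b$ members of dimension $e$, and by $m_d$ members of dimension $d$ for each $d>e$. All its dimensions lie between $e$ and $2k$, and it satisfies the packing condition. Moreover,
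  $$
    (m_e-b)[e]\ge\frac{[v]}{k}-q^{2k}\ge\frac{[v]}{2k}.
  $$
  By Proposition~\ref{prop_dominant} with $h=e$ there is a vector space partition of this type. Replacing the members that correspond to boxes by the partitions of the boxes gives the required type.
\end{proof}

A condition on the tail of about this size is necessary, however large $v$ is.

\begin{Proposition}\label{prop_sharp}
  Let $k\ge 6$ and $v\equiv -1\pmod k$ with $v\ge 3k-1$. Then there is a solution $k^{m_k}1^{m_1}$ of the packing condition with $m_1>q^{2k-2}/3$ that is not the type of a vector space partition.
\end{Proposition}
\begin{proof}
  Let $r:=k-1$ and $2\theta:=\sqrt{1+4q^k(q^k-q^r)}-(2q^k-2q^r+1)$. By the bound of Drake and Freeman \cite[Corollary 8]{drake_freeman}, see also \cite[Section 2]{honold}, $\F_q^v$ does not contain $m_k:=(q^v-q^r)/(q^k-1)-\lfloor\theta\rfloor$ pairwise disjoint $k$-subspaces. The packing condition holds with $m_1=[r]+\lfloor\theta\rfloor[k]$. With $z:=\sqrt{1-1/q}\ge 1/\sqrt2$ we have
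  $$
    \theta>q^k(z-z^2)-\tfrac12=q^{k-1}\frac{z}{1+z}-\tfrac12>0.41\,q^{k-1}-\tfrac12.
  $$
  Since $q^{k-1}\ge 32$, this gives $\lfloor\theta\rfloor>q^{k-1}/3$ and $m_1>q^{2k-2}/3$.
\end{proof}

\begin{Corollary}\label{cor_perfect}
  Let $p$ be a prime, $1\le d_1,\dots,d_n\le k$, and $S:=1+\sum_i(p^{d_i}-1)$. Assume that $S\ge p^{24k}$ and that the minimum of the $d_i$ is attained at least $kp^{2k}$ times. Then $\F_p^{d_1}\times\dots\times\F_p^{d_n}$, with the Hamming metric on its $n$ factors, contains a perfect single-error-correcting code if and only if $S$ is a power of $p$. In that case it contains an $\F_p$-linear one.
\end{Corollary}
\begin{proof}
  A perfect code partitions a set of $p$-power cardinality into balls of size $S$, so $S$ is a power of $p$. Conversely, if $S=p^v$, then Theorem~\ref{thm_tail} gives a vector space partition $\{U_1,\dots,U_n\}$ of $\F_p^v$ with $\dim U_i=d_i$. As in \cite{herzog}, the map $(u_1,\dots,u_n)\mapsto\sum_iu_i$ on $U_1\times\dots\times U_n$ sends the ball of radius $1$ around $0$ bijectively to $\F_p^v$. So its kernel is a perfect code.
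\end{proof}

\section{Additive one-weight codes}\label{sec_codes}
We now turn to the problems of Krotov and Mogilnykh.

\begin{Theorem}\label{thm_one_weight}
  Let $v\ge 4h$. There exists an $\F_q$-linear code over $\F_{q^h}$ of length $n$ and cardinality $q^v$ in which all non-zero codewords have weight $w$ if and only if there is a positive integer $\mu$ such that
  \begin{enumerate}
    \item[(i)] $w=\mu q^{v-h}$,
    \item[(ii)] $n\ge\mu[v]/[h]$, and
    \item[(iii)] $\mu\ge q$ or $h$ divides $v$.
  \end{enumerate}
  The minimum length $\lceil\mu[v]/[h]\rceil$ is attained by a multispread whose members have dimensions $h$ and $h-1$.
\end{Theorem}

By (\ref{eq_length}) we have to cover $V$ exactly $\mu$ times using fewer than $[h]$ members of dimension $h-1$, each with weight $q$. Lemma~\ref{lemma_grid} supplies such members in groups of $[h]$, and we use Lemma~\ref{lemma_transfer} to remove the surplus.

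Let $v\ge 4h$ and $v\equiv r\pmod h$ with $1\le r\le h-1$. Write $V=R\oplus U\oplus U'\oplus E$ with $\dim R=r$, $\dim U=h$, and $E=F^2$, where $F:=\F_{q^h}$. Then $\dim U'$ is a positive multiple of $h$. Let $C$ be a system of representatives of $F^*/\F_q^*$, so that $\#C=[h]$. For a scattered subspace $T$ of $E$ let $G_T$ be the union of the members of the Desarguesian spread of $E$ that meet $T$. Lemma~\ref{lemma_grid} with $X=F$ gives $\chi_{G_T}=\sum_{c\in C}\chi_{cT}$.

\begin{Lemma}\label{lemma_layers}
  Let $B$ be a scattered $h$-subspace of $E$ and $T$ an $(h-1)$-subspace of $B$. For an integer $u\ge 0$ let $N:=\lceil u[r]/[h]\rceil$ and $b:=N[h]-u[r]$. Then
  $$
    u(\chi_V-\chi_E)+qN\chi_{G_T}
  $$
  is the weighted point multiset of a multiset consisting of $h$-subspaces and of exactly $b$ subspaces of dimension $h-1$.
\end{Lemma}
\begin{proof}
  By Lemma~\ref{lemma_grid}, the subspaces $cB$ with $c\in C$ and the members of the Desarguesian spread outside $G_B$ form an $h$-spread $\cE$ of $E$. Let $\cR$ be the set of points of $R$ and let $P\mapsto c_P$ be an injective map from $\cR$ to $C$. Apply Lemma~\ref{lemma_transfer} with $E_P:=c_PB$ and $D_P:=P+E_P$. It shows that $\chi_V-\chi_E-\sum_P(\chi_{D_P}-\chi_{E_P})$ is $h$-partitionable.

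  Besides $E_P$ there are $q$ subspaces of dimension $h$ between $c_PT$ and $D_P$. The sum of their characteristic functions is $\chi_{D_P}-\chi_{E_P}+q\chi_{c_PT}$. This is the pencil of \cite[Lemma 5.5(b)]{kurz_divisible_additive} with one member omitted, compare also the switchings in \cite[Section 6]{krotov_mogilnykh}. Adding these subspaces for all $P$, we see that
  \begin{equation}\label{eq_layer}
    \chi_V-\chi_E+q\sum_{c\in C'}\chi_{cT}
  \end{equation}
  is $h$-partitionable for every subset $C'\subseteq C$ with $[r]$ elements.

  Now list the elements of $C$ in a fixed order $N$ times in a row. Cut the first $u[r]$ entries into $u$ blocks of $[r]$ consecutive entries. The entries of a block are distinct, since $[r]\le[h]$. For each block take an $h$-partition of (\ref{eq_layer}). For each of the last $b$ entries $c$ take the $(h-1)$-subspace $cT$, which contributes $q\chi_{cT}$. The total is $u(\chi_V-\chi_E)+qN\sum_{c\in C}\chi_{cT}$.
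\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_one_weight}]
  \emph{Necessity.} This part is contained in \cite{krotov_mogilnykh}. Lemma~\ref{lemma_multispread} gives (i), and (\ref{eq_length}) gives (ii). If $\mu<q$, then all non-zero members have dimension $h$, so that $[h]$ divides $\mu[v]$. Since $\gcd([h],[v])=[\gcd(h,v)]$, the number $[h]/[\gcd(h,v)]$ divides $\mu$. This number exceeds $q$ unless $h$ divides $v$.

  \emph{Sufficiency.} As zero coordinates can be appended, it suffices to attain the length $\lceil\mu[v]/[h]\rceil$. If $h$ divides $v$, take $\mu$ copies of an $h$-spread. Otherwise we use the notation introduced above and write $\mu=qa+j$ with $a\ge 1$ and $0\le j\le q-1$. By (\ref{eq_length}) it suffices to find a multispread consisting of $h$-subspaces and fewer than $[h]$ subspaces of dimension $h-1$. Let $Y$ be an $(h-1)$-subspace of $F$ and put
  $$
    B:=\{(y,y^q):y\in F\},\qquad T:=\{(y,y^q):y\in Y\}.
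  $$

  \emph{Case 1: $\mu[r]\le a[h]$.} Apply Lemma~\ref{lemma_layers} with $u=\mu$. Then $b<[h]$ and $N\le a$, so that $qN\le\mu$. The missing part $\mu\chi_E-qN\chi_{G_T}$ is non-negative and constant on each member of the Desarguesian spread of $E$. Hence it is $h$-partitionable.

  \emph{Case 2: $\mu[r]>a[h]$.} Since $\mu\le q^2a$ and $q^2[h-2]\le[h]$, we have $r=h-1$. Using $[h]=q[h-1]+1$ we obtain
  $$
    a<j[h-1]<[h].
  $$
  We need a map $\varphi\in\GL(2,F)$ such that $G_T$ and $G_{\varphi(T)}$ are disjoint. The members of the Desarguesian spread in $G_T$ are the subspaces $F(1,y^{q-1})$ with $0\neq y\in Y$. For $q>2$ let $\varphi(y_1,y_2):=(y_1,\gamma y_2)$, where $\gamma\in F^*$ is not a $(q-1)$th power. For $q=2$ let $\varphi(y_1,y_2):=(y_1,y_2+\gamma y_1)$, where $\gamma\in F\setminus Y$. In both cases $\varphi$ has the required property, and $\varphi(B)$ is scattered.

  Apply Lemma~\ref{lemma_layers} to $(B,T)$ with $u=qa$. Since $u[r]=a[h]-a$, we get $N=a$ and $b=a$. Apply it also to $(\varphi(B),\varphi(T))$ with $u=j$, which gives $N=1$ and $b=[h]-j[h-1]$. Together we have used $a+[h]-j[h-1]<[h]$ subspaces of dimension $h-1$. The missing part is
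  $$
    \mu\chi_E-qa\chi_{G_T}-q\chi_{G_{\varphi(T)}}.
  $$
  It is non-negative, since the two sets are disjoint and $q\le qa\le\mu$. So it is $h$-partitionable as in Case~1.
\end{proof}

\begin{Example}
  Let $q=2$, $h=5$, $v=21$, and $\mu=2$. Then $r=1$, $N=1$, and $b=29$. We obtain $29$ pairwise disjoint $4$-subspaces of $\F_2^{21}$ whose complement is covered exactly twice by $5$-subspaces. This gives an additive one-weight code over $\F_{32}$ with $2^{21}$ codewords, weight $2^{17}$, and the minimum possible length $135\,301$.
\end{Example}

\begin{Remark}\label{rem_small}
  (a) The statement of Theorem~\ref{thm_one_weight} fails for $h<v<2h-2$, by the counting argument of \cite[Section 5]{krotov_mogilnykh}. Let $v=h+r$ with $1\le r\le h-3$ and $\mu=q$. All non-zero members of a multispread have dimension $h$ or $h-1$. By (\ref{eq_length}) there is an integer $i\ge 1$ such that there are $q^{r+1}+i$ non-zero members and $i[h]-q[r]$ of them have dimension $h-1$. The second number is larger than the first one, a contradiction.

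  (b) For fixed $v>h\ge 2$ the minimum length $\lceil\mu[v]/[h]\rceil$ is attained for all large $\mu$, by the Solomon--Stiffler type argument of \cite{kurz_griesmer}. Let $T<W$ be subspaces of dimensions $h-1$ and $h+1$. The multisets $\chi_V+q[v-h]\chi_T$, $\chi_W+q\chi_T$, and $[h]\chi_W$ are $h$-partitionable, namely by the $h$-subspaces of $V$ through $T$, those of $W$ through $T$, and all those of $W$. So $q[h]\chi_T$ is an integer combination of characteristic functions of $h$-subspaces. Hence so is $\mu\chi_V-qb\chi_T$, where $0\le b<[h]$ and $b\equiv-\mu[v]\pmod{[h]}$. Adding all $h$-subspaces of $V$ increases $\mu$ by a fixed number and does not change $b$. Doing this often enough makes all coefficients non-negative, in each of the finitely many residue classes of $\mu$, and $b$ copies of $T$ complete the multispread. So for fixed $q$ and $h$, Theorem~\ref{thm_one_weight} leaves only finitely many pairs $(v,\mu)$ undecided.
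\end{Remark}

\end{document}
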